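\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cc}{\curvearrowright}
\newcommand{\resto}{\upharpoonright}

\begin{document}
\title{Five random arrows and the Gaboriau-Lyons problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-amenable group need not have a non-abelian free subgroup. Gaboriau and Lyons showed that the orbits of its Bernoulli shifts with large base nevertheless contain the orbits of a free ergodic action of $\F_2$, and Bowen extended this to every nontrivial base. We give a short proof of Bowen's theorem, without assuming that of Gaboriau and Lyons. Orbits are cut into large finite cells, each cell draws five random arrows, and a first moment bound shows that few cells lie on a cycle. Beyond basic ergodic theory, the only inputs are Kesten's criterion and two textbook facts about full groups.
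\end{abstract}

\tableofcontents

\section{Introduction}

A group with a subgroup isomorphic to the rank 2 free group $\F_2$ is non-amenable. The converse, known as the von Neumann-Day problem, is false \cite{Ols}. Its measurable counterpart replaces inclusion of groups by inclusion of orbits.

\begin{question}[Gaboriau-Lyons \cite{GL}]
Let a countable non-amenable group $\G$ act on a standard probability space $(X,\mu)$, preserving the measure, ergodically and essentially freely. Is there an action $\F_2\cc (X,\mu)$ with the same three properties such that $\F_2x\subset \G x$ for almost every $x$?
\end{question}

As in \cite{Bow}, we call the action {\bf von Neumann-Day} when the answer is yes. The {\bf Bernoulli shift} with base $(K,\kappa)$ is the action of $\G$ on $(K^\G,\kappa^\G)$ given by $(gx)(h)=x(g^{-1}h)$. The base is {\bf nontrivial} if $\kappa$ is not a point mass. Gaboriau and Lyons answered their question for Bernoulli shifts with a sufficiently large base. The purpose of this paper is to give an elementary proof of the general case.

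\begin{thm}[Bowen {\cite[Theorem 1.1]{Bow}}]\label{thm:main}
For every countable non-amenable group $\G$ and every nontrivial standard probability space $(K,\kappa)$, the action $\G\cc(K^\G,\kappa^\G)$ is von Neumann-Day.
\end{thm}

\subsection{Applications}

Bowen combines Theorem \ref{thm:main} with results of Seward \cite{Sew1,Sew2} to draw two conclusions for non-amenable groups. Any two nontrivial Bernoulli shifts factor onto each other, and the orbits of a free ergodic action of positive Rokhlin entropy contain those of a free, possibly non-ergodic, action of $\F_2$. These deductions need only the statement of the theorem, so we refer to \cite{Bow} for them.

\subsection{A reduction}

It is enough to find a set $B$ of positive measure and two transformations of $B$ that stay inside $\G$-orbits and act freely as $\F_2$, one of them being ergodic (Lemma \ref{lem:induce}). We find them in a graph with colored edges. The two transformations travel along edges of different colors, and no cycle of the graph meets $B$. This forces freeness.

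\subsection{Random arrows}

\subsubsection{The big picture}

If the random walk operator of a graph has very small norm and each vertex selects a few random neighbors, then the selected edges form few cycles. Non-amenability supplies such graphs, but they have large degree, and a small base carries too little randomness to select a neighbor at each vertex.

We get around this by merging the vertices into cells of size $N$. Merging does not increase the norm. A cell owns a number of random bits proportional to $N$, and it needs only $O(\log N)$ of them to select a neighbor. So any nontrivial base suffices once $N$ is large.

\subsubsection{An informal description}

Let $Y\subset X$ consist of one point from each cell. Each $y\in Y$ tosses the coins in its own cell to choose five points $p_1(y),\dots,p_5(y)$ of $Y\cap\G y$, its {\bf arrows}. The {\bf arrow graph} is the undirected multigraph on $Y$ which has, for every pair $(y,i)$, an edge of color $i$ joining $y$ to $p_i(y)$. A {\bf cycle} is a closed walk of positive length that repeats no edge; in particular loops and pairs of parallel edges count. We write $\cR_{12}$ for the relation of being connected by edges of colors $1$ and $2$, and likewise for other sets of colors.

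\begin{thm}\label{thm:arrows}
Let $\G\cc(X,\mu)$ be a Bernoulli shift with nontrivial base over a finitely generated non-amenable group. There are a set $Y\subset X$ of positive measure and measurable maps $p_1,\dots,p_5:Y\to Y$, with $p_i(y)\in\G y$, such that:
\begin{enumerate}
\item the points that lie on a cycle of the arrow graph have measure at most $\mu(Y)/9$;
\item for $i\ne j$, the points with finite $\cR_{ij}$-class have measure at most $2\mu(Y)/9$;
\item $\cR_{123}$ is ergodic on the set $Y_\infty$ of points with infinite $\cR_{12}$-class.
\end{enumerate}
\end{thm}

\subsubsection{A brief sketch}

In \S\ref{sec:graph} we hide some coordinates of the Bernoulli shift, build the cells from the visible ones, and use the hidden ones as coins. Part (1) is then a union bound. Part (2) follows because a finite graph with twice as many edges as vertices is far from being a forest. For part (3), an invariant set cannot depend on the third arrows, while those arrows may join any two cells of an orbit. Theorem \ref{thm:main} is obtained by playing the colors $1,2,3$ against the colors $4,5$.

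\subsection{Related Literature}

The proof in \cite{Bow} introduces finitary random interlacements and analyzes their clusters through a growth process and a branching random walk. It then invokes indistinguishability of clusters \cite{LS}, the theory of cost \cite{Gab}, Hjorth's lemma \cite{Hjo}, solid ergodicity \cite{CI} and the isomorphism theorem for Bernoulli shifts of equal entropy \cite{Sew1}. None of these is used here. We do not recover Bowen's results on the interlacements themselves.

Several of our ingredients have precedents. Bounding percolation probabilities by the spectral radius goes back to Benjamini and Schramm \cite{BS}, and shrinking the spectral radius by taking powers to Pak and Smirnova-Nagnibeda \cite{PSN}. For large bases, the closest arguments are those of Thom \cite{Thom}, who simplified \cite{GL} with a spectral bound on the degree of the minimal spanning forest, and Kun \cite{Kun}, who removes cycles from a random subgraph with the local lemma.

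Lemma \ref{lem:blank} is a marker argument in the tradition of Keane and Smorodinsky \cite{KS}. Conditioning on a partly hidden configuration, and organizing the hidden coordinates with the full group of that factor, is the method of \cite{Bow12} and \cite{Sew1}. Bowen, Hoff and Ioana \cite{BHI} study compressions of Bernoulli extensions and reach arbitrary bases under extra hypotheses on the equivalence relation. Lemma \ref{lem:relative} is a form of the familiar fact that Bernoulli extensions preserve ergodicity \cite[\S 3]{BHI}, and the third arrow is an instance of sprinkling, as in \cite{HP}. Lemma \ref{lem:induce} is the usual induction of an action from a subgroup of finite index; compare \cite[Proposition 14]{GL}. Our contribution is to combine cells with arrows so that the size of the base becomes irrelevant and both ergodicity and freeness can be checked by hand.

\section{Notation}

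All probability spaces are standard, all sets and maps are measurable, and null sets are discarded freely. Let $\cS$ be a countable probability-measure-preserving equivalence relation. Its restriction to a set $A$ is $\cS\resto A$. Its {\bf full group} $[\cS]$ consists of the automorphisms that move each point within its class; these preserve the measure. If $\cS$ is ergodic then so is $\cS\resto A$. If $\cS$ has infinite classes then so does $\cS\resto A$, by Poincar\'e recurrence. A transformation is {\bf aperiodic} if almost all of its orbits are infinite.

We quote three results.
\begin{itemize}
\item[(A)] If $S$ is a finite symmetric generating set of a non-amenable group $\G$ and $\lambda$ is the left regular representation, then $\||S|^{-1}\sum_{s\in S}\lambda(s)\|<1$ \cite{Kes}.
\item[(B)] If $\cS$ is ergodic, then any two sets of equal measure are related by a bijection with graph in $\cS$ \cite[Lemma 7.10]{KM}. Hence for any partition $X_0,\dots,X_{N-1}$ of the space into sets of equal measure there is $\tau\in[\cS]$ with $\tau^N=\mathrm{id}$ and $\tau^kX_0=X_k$.
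\item[(C)] If $\cS$ has infinite classes, then $[\cS]$ contains an aperiodic element. If $\cS$ is also ergodic, then $[\cS]$ contains an ergodic element \cite[Theorem 3.5]{Kec}.
\end{itemize}

A factor map $\pi$ onto an essentially free action of $\G$ is bijective on orbits. So a transformation $z\mapsto\gamma(z)z$ of the factor, where $\gamma(z)\in\G$, {\bf lifts} to the transformation $x\mapsto\gamma(\pi(x))x$. The lift of an element of the full group is again in the full group.

From now on $(X,\mu)=(K^\G,\kappa^\G)$, with orbit relation $\cR$. Until \S\ref{sec:final}, the group $\G$ is finitely generated and non-amenable. Fix a partition $K=K_0\sqcup K_1$ into two sets of positive measure, and say that the elements of $K_i$ have {\bf type} $i$. The {\bf label} of a point $x\in X$ is $x(e)$. When $x$ is random with law $\mu$, we index its orbit by $\G$, with $g$ standing for the point $g^{-1}x$. That point has label $x(g)$.

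\section{The arrow graph}\label{sec:graph}

\subsection{Hidden coordinates}

Since $\G$ is not abelian, it has an element $t$ with $t^2\neq e$. For $x\in X$ put
$$\Phi(x)=\{g\in\G:\ x(gt^{-1})\in K_0,\ \ x(gt)\in K_1,\ \ x(gt^2)\in K_0\}.$$
Let $\pi(x)$ be obtained from $x$ by overwriting the coordinates in $\Phi(x)$ with a new symbol $*$. This is an equivariant map from $X$ to $Z=(K\sqcup\{*\})^\G$. The set $D=\{x: e\in\Phi(x)\}$ of {\bf hidden} points has positive measure, because $t\notin\{t^{-1},t^2\}$.

\begin{lem}\label{lem:blank}
Given $\pi(x)$, the coordinates $x(g)$, $g\in\Phi(x)$, are independent with law $\kappa$. The action $\G\cc(Z,\pi_*\mu)$ is ergodic, essentially free and non-atomic.
\end{lem}

\begin{proof}
Let $g\in\Phi(x)$. Neither $gt^{-1}$ nor $gt^2$ is in $\Phi(x)$, as either would force $x(gt)\in K_0$. Nor is $gt$, as this would force $x(gt^2)\in K_1$. So if $x'$ agrees with $x$ outside $\Phi(x)$, then $\Phi(x)\subset\Phi(x')$. But then $x$ agrees with $x'$ outside $\Phi(x')$, so the reverse inclusion holds too, and $\pi(x')=\pi(x)$. Thus for finite $F\subset\G$ and $A\subset Z$, the event $\{F\subset\Phi(x),\ \pi(x)\in A\}$ depends only on the coordinates outside $F$, and is independent of $x\resto F$. This proves the first claim.

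Let $g\ne e$. For each $h\in\G$, the event
$$x(h)\in K_0,\qquad x(ht^{-1})\in K_1,\qquad x(g^{-1}h)\in K_1$$
has probability at least $\kappa(K_0)\kappa(K_1)^2$. It implies $\pi(x)(h)\in K_0$ and $\pi(x)(g^{-1}h)\notin K_0$, hence $g\pi(x)\neq\pi(x)$. Infinitely many of these events involve disjoint sets of coordinates, so almost surely one of them occurs. This proves freeness. A free measure-preserving action of an infinite group has no atoms, and ergodicity is inherited from $X$.
\end{proof}

\subsection{Cells}

Take a finite symmetric generating set $S\ni e$, and list with multiplicity all the products $s_1,\dots,s_d$ of $r$ elements of $S$. The list is symmetric and generates $\G$. By (A), if $r$ is large then the self-adjoint operator
$$(Mf)(u)=\frac1d\sum_{j=1}^d f(s_ju)$$
on $\ell^2(\G x)\cong\ell^2(\G)$ has norm at most $1/200$. Fix such an $r$. Next fix an integer $L\ge5/\mu(D)$, and then $n$ so large that
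\begin{equation}\label{eq:n}
\max\{\kappa(K_0),\kappa(K_1)\}^n\le\frac1{Nd},\qquad\text{where }N=nL.
\end{equation}

Partition $Z$ into $N$ sets of equal measure, the first $5n$ of which lie in $\{z:z(e)=*\}$. This is possible because $5n/N\le\mu(D)$. Applying (B) in $Z$ and lifting, we get $\tau\in[\cR]$ and $Y\subset X$ with
$$X=Y\sqcup\tau Y\sqcup\dots\sqcup\tau^{N-1}Y,\qquad \tau^kY\subset D\ \text{ for }0\le k<5n.$$
The {\bf cell} of $y\in Y$ is $C(y)=\{\tau^ky:0\le k<N\}$. For $(k,j)$ in the set $I=\{0,\dots,N-1\}\times\{1,\dots,d\}$, let $m_{k,j}(y)$ be the point of $Y$ whose cell contains $s_j\tau^ky$. On $V=Y\cap\G x$ define the transition matrix
$$q(y,y')=\frac{\#\{(k,j)\in I:\ m_{k,j}(y)=y'\}}{Nd}.$$
With the orbit indexed by $\G$, the set $V$, the cells, the maps $m_{k,j}$ and the matrix $q$ are all determined by $\pi(x)$.

\begin{lem}\label{lem:q}
The matrix $q$ is symmetric and irreducible, and $q^k(y,y)\le200^{-k}$ for all $y\in V$ and $k\ge1$.
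\end{lem}

\begin{proof}
The vectors $v_y=N^{-1/2}1_{C(y)}$ are orthonormal and $q(y,y')=\langle Mv_{y'},v_y\rangle$. So $q$ is the compression of $M$ to a subspace. It is therefore symmetric, with norm at most $1/200$ on $\ell^2(V)$. It is irreducible because the $s_j$ generate $\G$.
\end{proof}

\subsection{Arrows}

Let $w\in\{0,1\}^n$ be the word formed by the types of $n$ independent samples from $\kappa$. There is a map $\psi:\{0,1\}^n\to I$ such that
\begin{equation}\label{eq:psi}
0<\P(\psi(w)=\iota)\le\frac2{Nd}\qquad\text{for all }\iota\in I.
\end{equation}
Indeed, tile $[0,1)$ by half-open intervals, one for each word, whose lengths are the probabilities of the words. Also cut $[0,1)$ into $Nd$ equal half-open pieces indexed by $I$. Send each word to the piece containing the left endpoint of its interval. By \eqref{eq:n} no interval is longer than a piece, which gives both inequalities.

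For $y\in Y$ and $1\le i\le5$, let $w_i(y)$ be the word formed by the types of the labels of the points $\tau^ky$, $(i-1)n\le k<in$. Define
$$p_i(y)=m_{\psi(w_i(y))}(y).$$

\begin{lem}\label{lem:law}
Given $\pi(x)$, the arrows $p_i(y)$, for $y\in V$ and $1\le i\le5$, are independent. The conditional probability that $p_i(y)=y'$ is at most $2q(y,y')$, and is positive whenever $q(y,y')$ is.
\end{lem}

\begin{proof}
The words $w_i(y)$ are read from pairwise disjoint sets of hidden points, whose positions are determined by $\pi(x)$. Apply Lemma \ref{lem:blank} and \eqref{eq:psi}.
\end{proof}

\section{Few cycles and infinite clusters}

Let $W\subset Y$ be the set of points that lie on a cycle.

\begin{proof}[Proof of Theorem \ref{thm:arrows} (1)]
Condition on $\pi(x)$, where $x\in Y$. A potential cycle of length $k$ through $x$ is specified by vertices $x=y_0,y_1,\dots,y_k=x$ in $V$ and one of $10$ choices at each step: the color of the arrow, and which endpoint draws it. As no edge is repeated, the cycle prescribes the values of $k$ distinct arrows. By Lemma \ref{lem:law} and the symmetry of $q$, it is present with probability at most $\prod_{l=1}^k2q(y_{l-1},y_l)$. So Lemma \ref{lem:q} gives
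$$\P(x\in W\mid\pi(x))\le\sum_{k\ge1}20^kq^k(x,x)\le\sum_{k\ge1}10^{-k}=\frac19.$$
Now integrate over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arrows} (2)]
Let $Q$ be a finite $\cR_{ij}$-class. The arrows of colors $i$ and $j$ drawn by points of $Q\setminus W$ give $2|Q\setminus W|$ edges inside $Q$. None of them is on a cycle, so they form a forest, and $2|Q\setminus W|<|Q|$. Thus $W$ contains at least half of every finite class. Since $\cR_{ij}$ preserves $\mu$, the union of the finite classes has measure at most $2\mu(W)\le2\mu(Y)/9$.
\end{proof}

\section{Ergodicity}

We now reveal the first two arrows. Let $\pi'(x)$ consist of $\pi(x)$ together with the coordinates $x(g)$ for which $g^{-1}x\in\bigcup_{k<2n}\tau^kY$, and let $\cF$ be the $\sigma$-algebra generated by $\pi'$. The map $\pi'$ is equivariant and defines a factor, which is essentially free because it factors onto $Z$. By Lemma \ref{lem:blank}, given $\cF$ the coordinates of $x$ are independent: each is either known or has law $\kappa$. The arrows of colors $1$ and $2$ are known, and those of color $3$ still satisfy Lemma \ref{lem:law}. In particular $Y_\infty\in\cF$.

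\begin{lem}\label{lem:relative}
Every $\cR_{12}$-invariant set $A\subset Y_\infty$ belongs to $\cF$, up to a null set.
\end{lem}

\begin{proof}
The relation $\cR_{12}$ comes from a relation on the factor defined by $\pi'$. Apply (C) there and lift. This gives an aperiodic $T\in[\cR_{12}\resto Y_\infty]$ which commutes with $\E[\,\cdot\mid\cF]$ and satisfies $T^kx=\gamma_k(x)x$ for $\cF$-measurable maps $\gamma_k:Y_\infty\to\G$. So $f=1_A-\E[1_A\mid\cF]$ is a $T$-invariant function on $Y_\infty$. We show that $f=0$.

For a finite set $F\subset\G$, let $h=\E[f\mid\cF,\,x\resto F]$. Then $|h|\le1$ and $\E[h\mid\cF]=0$. Given $\cF$, the function $h$ depends only on the coordinates in $F$, and $h\circ T^k$ only on those in $\gamma_k^{-1}F$. For almost every $x$ the elements $\gamma_k(x)$ are distinct, so these two sets are disjoint for all large $k$. Where they are disjoint, conditional independence gives $\E[h\cdot(h\circ T^k)\mid\cF]=0$. By bounded convergence $\langle h,h\circ T^k\rangle\to0$, and therefore
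$$\|f\|_2^2=\langle f,f\circ T^k\rangle\le\langle h,h\circ T^k\rangle+2\|f-h\|_2\longrightarrow2\|f-h\|_2\qquad(k\to\infty).$$
The last quantity tends to $0$ as $F$ increases to $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arrows} (3)]
Let $A\subset Y_\infty$ be invariant under $\cR_{123}\resto Y_\infty$. By Lemma \ref{lem:relative} we may assume $A\in\cF$. For $g\in\G$ put
$$A_g=\{x\in A:\ gx\in Y_\infty\setminus A\}\in\cF.$$
Condition on $\pi'(x)$, where $x\in A_g$. By Lemma \ref{lem:q} there are distinct points $x=y_0,\dots,y_k=gx$ in $V$ with $q(y_{l-1},y_l)>0$ for all $l$. With positive conditional probability $p_3(y_{l-1})=y_l$ for all $l$, and in that case $(x,gx)\in\cR_{123}$. This contradicts the invariance of $A$ unless $\mu(A_g)=0$. As $g$ is arbitrary, $A$ is invariant under the ergodic relation $\cR\resto Y_\infty$. So it is null or conull in $Y_\infty$.
\end{proof}

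\section{Proof of Theorem \ref{thm:main}}

\subsection{From a subset to the whole space}

\begin{lem}\label{lem:induce}
Let $B\subset X$ have measure $1/m$ for an integer $m\geq 1$. Suppose that $a,b\in[\cR\resto B]$ define an essentially free action of $\F_2$ on $B$ and that $a$ is ergodic. Then $\G\cc(X,\mu)$ is von Neumann-Day.
\end{lem}

\begin{proof}
By (B) we can identify $X$ with $B\times\{0,\dots,m-1\}$ in such a way that $(y,j)$ is in the $\G$-orbit of $y=(y,0)$. The elements $c_j=b^jab^{-j}$, $0\le j\le m$, are a free basis of the subgroup they generate. Define $\alpha,\beta\in[\cR]$ by
$$\alpha(y,j)=\begin{cases}(y,j+1)&\text{if }j<m-1,\\(ay,0)&\text{if }j=m-1,\end{cases}\qquad\qquad\beta(y,j)=(c_{j+1}y,j).$$
Then $\alpha$ is a tower over $a$, so it is ergodic.

Regard $\alpha,\beta$ as defining an action of $\F_2$. Let $H$ be the kernel of the homomorphism $\F_2\to\Z/m\Z$ sending $\alpha$ to $1$ and $\beta$ to $0$. It is freely generated by $\alpha^m$ and the elements $\alpha^{-j}\beta\alpha^j$, $0\le j<m$. These act on $B\times\{0\}$ as $c_0$ and $c_{j+1}$ respectively, so $H$ acts essentially freely on $B\times\{0\}$. If a word $w$ fixes $(y,j)$, then the second coordinate shows that $w\in H$, and $\alpha^{-j}w\alpha^j\in H$ fixes $(y,0)$. Hence $\F_2$ acts essentially freely on $X$.
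\end{proof}

\subsection{The final step}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A non-amenable group $\G$ has a finitely generated non-amenable subgroup $\Lambda$. As a $\Lambda$-action, $K^\G$ is the Bernoulli shift with the nontrivial base $(K,\kappa)^{\Lambda\backslash\G}$. So we may replace $\G$ by $\Lambda$ and apply Theorem \ref{thm:arrows}.

By parts (1) and (2), the points of $Y$ that lie on no cycle and have infinite classes for both $\cR_{12}$ and $\cR_{45}$ have measure at least $4\mu(Y)/9$. Let $B$ be a set of such points with measure $1/m$ for some integer $m$. The relation $\cR_{123}\resto B$ is ergodic by part (3), and both it and $\cR_{45}\resto B$ have infinite classes. By (C) there are an ergodic $a\in[\cR_{123}\resto B]$ and an aperiodic $b\in[\cR_{45}\resto B]$. Since $\mu$ has no atoms, $a$ is aperiodic too. By Lemma \ref{lem:induce}, it remains to show that $a$ and $b$ define an essentially free action.

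Write a nontrivial reduced word as $u_k\cdots u_1$, where the $u_l$ are alternately nonzero powers of $a$ and of $b$. For $y_0\in B$ put $y_l=u_ly_{l-1}\in B$. By aperiodicity $y_l\ne y_{l-1}$, for almost every $y_0$. Join $y_{l-1}$ to $y_l$ by a simple path $P_l$ in the arrow graph, using the colors $1,2,3$ if $u_l$ is a power of $a$ and the colors $4,5$ otherwise.

We claim that each concatenation $P_1\cdots P_l$ is a simple path. Suppose this holds for $l$ but not for $l+1$. Follow $P_{l+1}$ from $y_l$ until it first returns to $P_1\cdots P_l$, and go back to $y_l$ along the latter path. This closed walk repeats no edge, since the first edge of $P_{l+1}$ and the last edge of $P_l$ have different colors. So it is a cycle through $y_l\in B$, contrary to the choice of $B$. This proves the claim. In particular $u_k\cdots u_1y_0=y_k\neq y_0$, as required.
\end{proof}

\begin{thebibliography}{BHI18}

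\bibitem[BS96]{BS} I. Benjamini and O. Schramm. Percolation beyond $\Z^d$, many questions and a few answers. {\em Electron. Comm. Probab.}, 1:71--82, 1996.

\bibitem[Bow12]{Bow12} L. Bowen. Every countably infinite group is almost Ornstein. {\em Contemp. Math.}, 567:67--78, 2012. arXiv:1103.4424.

\bibitem[Bow19]{Bow} L. Bowen. Finitary random interlacements and the Gaboriau-Lyons problem. {\em Geom. Funct. Anal.}, 29:659--689, 2019. arXiv:1707.09573.

\bibitem[BHI18]{BHI} L. Bowen, D. Hoff and A. Ioana. von Neumann's problem and extensions of non-amenable equivalence relations. {\em Groups Geom. Dyn.}, 12:399--448, 2018.

\bibitem[CI10]{CI} I. Chifan and A. Ioana. Ergodic subequivalence relations induced by a Bernoulli action. {\em Geom. Funct. Anal.}, 20:53--67, 2010.

\bibitem[Gab00]{Gab} D. Gaboriau. Co\^ut des relations d'\'equivalence et des groupes. {\em Invent. Math.}, 139:41--98, 2000.

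\bibitem[GL09]{GL} D. Gaboriau and R. Lyons. A measurable-group-theoretic solution to von Neumann's problem. {\em Invent. Math.}, 177:533--540, 2009.

\bibitem[HP99]{HP} O. H\"aggstr\"om and Y. Peres. Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously. {\em Probab. Theory Related Fields}, 113:273--285, 1999.

\bibitem[Hjo06]{Hjo} G. Hjorth. A lemma for cost attained. {\em Ann. Pure Appl. Logic}, 143:87--102, 2006.

\bibitem[KS79]{KS} M. Keane and M. Smorodinsky. Bernoulli schemes of the same entropy are finitarily isomorphic. {\em Ann. of Math.}, 109:397--406, 1979.

\bibitem[Kec10]{Kec} A. S. Kechris. {\em Global aspects of ergodic group actions}. Mathematical Surveys and Monographs 160. American Mathematical Society, 2010.

\bibitem[KM04]{KM} A. S. Kechris and B. D. Miller. {\em Topics in orbit equivalence}. Lecture Notes in Mathematics 1852. Springer, 2004.

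\bibitem[Kes59]{Kes} H. Kesten. Full Banach mean values on countable groups. {\em Math. Scand.}, 7:146--156, 1959.

\bibitem[Kun13]{Kun} G. Kun. Expanders have a spanning Lipschitz subgraph with large girth. Preprint, 2013 version of arXiv:1303.4982.

\bibitem[LS99]{LS} R. Lyons and O. Schramm. Indistinguishability of percolation clusters. {\em Ann. Probab.}, 27:1809--1836, 1999.

\bibitem[Ols80]{Ols} A. Yu. Ol'shanskii. On the question of the existence of an invariant mean on a group. {\em Uspekhi Mat. Nauk}, 35(4):199--200, 1980.

\bibitem[PSN00]{PSN} I. Pak and T. Smirnova-Nagnibeda. On non-uniqueness of percolation on nonamenable Cayley graphs. {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 330:495--500, 2000.

\bibitem[Sew20]{Sew2} B. Seward. Positive entropy actions of countable groups factor onto Bernoulli shifts. {\em J. Amer. Math. Soc.}, 33:57--101, 2020. arXiv:1804.05269.

\bibitem[Sew22]{Sew1} B. Seward. Bernoulli shifts with bases of equal entropy are isomorphic. {\em J. Mod. Dyn.}, 18:345--362, 2022. arXiv:1805.08279.

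\bibitem[Tho16]{Thom} A. Thom. The expected degree of minimal spanning forests. {\em Combinatorica}, 36:591--600, 2016. arXiv:1306.0303.

\end{thebibliography}

\end{document}
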